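\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title{Shilnikov homoclinic orbits in the Koper model:\\ selection by an analytic centre manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Koper model from chemical kinetics has Shilnikov homoclinic orbits, and hence chaotic mixed-mode oscillations, for arbitrarily strong separation of its three timescales. Such orbits had previously been found only numerically. We also identify the mechanism that selects them. In the singular limit, the saddle-focus becomes a folded saddle-node, whose centre manifold is in general not analytic. For a class of systems that includes the Koper model and the cubic normal form of singular Hopf bifurcation, we show that a Shilnikov orbit can return from the attracting side of the fold only near parameter values at which that manifold is analytic. In the Koper model, this condition quantises the ratio of the two slower timescales. We construct homoclinic orbits near infinitely many of the admissible values, with any prescribed saddle index between $\frac14$ and $1$. The proofs use no computer assistance.
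\end{abstract}

\section{Introduction}

The Koper model \cite{koper} is the system
\begin{equation}\label{koper}
\e_1\dot x=ky+3x-x^3-\lambda,\qquad \dot y=x-2y+z,\qquad \dot z=\delta(y-z),
\end{equation}
where $k<0$, $\lambda\in\mathbb R$ and $\e_1,\delta>0$. It has two timescales if $\e_1$ is small, and three if $\delta$ is small as well. It is a standard example in the theory of mixed-mode oscillations (MMOs), in which small-amplitude oscillations (SAOs) alternate with large excursions \cite{review}.

One question has accompanied the model from the start. A \emph{Shilnikov orbit} is a homoclinic orbit to an equilibrium with eigenvalues $-\gamma<0$ and $\rho\pm i\varpi$, $\varpi\ne0$, whose \emph{saddle index} $\nu=\rho/\gamma$ lies in $(0,1)$. Such an orbit forces chaos \cite{shilnikov}. Koper and Gaspard \cite{kg,koper} observed chaotic MMOs that appeared to be organised by a Shilnikov orbit, but could not locate one. Two decades later, Guckenheimer and Lizarraga \cite{gl} computed such an orbit, at parameter values corresponding to $(\delta,k)\approx(0.59,-4.08)$. They also derived existence from a list of geometric properties, which they did not verify rigorously. Kaklamanos, Popovi\'c and Kristiansen \cite{kpk} classified the MMOs of Equation~\eqref{koper} in the three-timescale regime, and named Shilnikov phenomena and chaos in that regime as problems for further study. To our knowledge, it has not been proved that Shilnikov orbits exist for small $\e_1$, nor explained why they are so hard to find.

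We address both points. The local part of our analysis applies to the family
\begin{equation}\label{sys}
\e\dot x=-y+F(x),\qquad \dot y=x+\beta y-z,\qquad \dot z=\delta(\mu-\alpha y-z),
\end{equation}
with $F(x)=f_2x^2+f_3x^3$, $f_2>0>f_3$, $\delta>0$ and $\alpha,\beta,\mu\in\mathbb R$. A linear $x$-term in the last equation can be removed by adding a multiple of $y$ to $z$. Subject to the sign condition $\delta>0$, Equation~\eqref{sys} therefore covers the extended prototypical example of \cite{kpk} with an affine slow equation, as well as the singular Hopf normal form with a cubic term used in \cite{gl}. With $K=-k$, the new variables $\big(x+1,\ y+\frac{2+\lambda}K,\ 1-z-\frac{2(2+\lambda)}K\big)$ transform \eqref{koper} into \eqref{sys}, where
\begin{equation}\label{kpar}
\e=\frac{\e_1}K,\qquad F(x)=\frac{3x^2-x^3}K,\qquad \alpha=1,\qquad\beta=-2,\qquad \mu=1-\frac{2+\lambda}K.
\end{equation}

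As $\e\to0$ with $\nu$ bounded, the saddle-focus tends to a folded saddle-node of type II. The centre manifold of this saddle-node carries a \emph{Stokes sign} $S\in\{-1,0,1\}$, which vanishes exactly when the manifold is analytic. Our two main results are the following.
\begin{enumerate}
\item \emph{Obstruction} (Theorem~\ref{obstruction}). If $S\neq0$ and $\e$ is small, then the branch of the stable manifold on the attracting side of the fold escapes to infinity in backward time. It cannot be homoclinic, even if the singular limit contains a homoclinic cycle. In the Koper model, $S\ne0$ for all $\delta\geq\frac32$ and, given $k$, for all $\delta$ outside a discrete set.
\item \emph{Existence} (Theorem~\ref{existence}). For every $\nu\in(\frac14,1)$, every large integer $j$ and every sufficiently small $\e_1$, Equation~\eqref{koper} has a Shilnikov orbit of index $\nu$ at parameter values with
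\[
-3.84<k<-2.8,\qquad \delta=\frac{42+k}{24j+O(\log j)},\qquad \lambda=-k-2+O(\e_1).
\]
\end{enumerate}

The local dynamics near the folded saddle-node and the associated singular Hopf bifurcation has been studied in \cite{guck,gm,kw}. That the homoclinic orbit arises when the stable manifold crosses the attracting slow manifold was observed numerically in \cite{gl}; our results determine where this can happen. The idea of locating an invariant manifold through the late Taylor coefficients of a centre manifold is due to Kristiansen and Szmolyan \cite{ks}, who treat weak-stable manifolds in planar saddle-node bifurcations; see also \cite{kri}. Zeros of Stokes constants are known to select homoclinic orbits in other problems, such as embedded solitons \cite{barrio}. By contrast, the small Shilnikov orbits near Hopf-zero singularities constructed in \cite{bis} rely on a splitting that does not vanish. We also use the method of descending paths in the complex plane \cite{bfsw,neishtadt} and the near-integrable structure at a canard point \cite{kpkopell,krsz}.

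In Section~\ref{sec2}, we define $S$ and relate it to the stable manifold. In Section~\ref{sec3}, we treat $\e>0$, first for $S\ne0$ and then near $S=0$. In Section~\ref{sec4}, we locate zeros of $S$ in the three-timescale Koper model and construct the homoclinic orbits. Section~\ref{sec5} contains a discussion, and Appendix~\ref{app} the analysis of the SAOs on the unstable manifold. Throughout, $C$ denotes positive constants that may change from line to line.

\section{The singular limit: centre manifold and Stokes sign}\label{sec2}

\subsection{The reduced flow}

Write $\Lambda=(f_2,f_3,\alpha,\beta,\delta)$ and
\[
G(x)=x+\beta F(x),\qquad H=G+\alpha F,\qquad A=F'H/G'.
\]
The critical manifold $\{y=F(x)\}$ is attracting for $x<0$ and has a fold at $x=0$. It contains the curve $\mathcal M_2=\{y=F(x),\,z=G(x)\}$, and the equilibria of \eqref{sys} are the points of $\mathcal M_2$ with $H(x)=\mu$. For $\e=\mu=0$, the reduced flow is
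\[
F'(x)\dot x=G(x)-z,\qquad \dot z=-\delta(\alpha F(x)+z).
\]
We write its orbits as $z=G(x)+\delta A(x)(1+\omega)$. Let $\Phi$ be a primitive of $-G'^2/(F'H)$, and set $\zeta=\Phi(x)/\delta$. Then
\begin{gather}
\frac{d\omega}{d\zeta}=\frac{\omega}{1+\omega}+\delta\,\frac{A'(1+\omega)-F'}{G'},\label{om}\\
\frac{dz}{dx}=\frac{G'}{1+\omega}+\delta F',\qquad \dot x=-\delta\,\frac{H(1+\omega)}{G'}.\label{aux}
\end{gather}
Near $x=0$, Equation~\eqref{om} is the analytic saddle-node $x^2\omega_x=-\omega/(2f_2\delta)+O(|x|+|\omega|^2)$. We use the classical theorem on sectorial centre manifolds \cite{hkm,mr}: there is a unique solution $\omega_+$ that tends to $0$ as $x\to0^+$; it extends holomorphically to a sector $|\arg x|<\frac{5\pi}4$ of small radius, where $|\omega_+|\le C|x|$; it depends analytically on $\Lambda$; and the radius and $C$ are locally uniform in $\Lambda$.

By uniqueness, $\omega_+$ is real for $x>0$. On $\arg x=\pi$, both $\omega_+$ and its conjugate solve \eqref{om}, so $\Im\omega_+$ has constant sign there.

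\begin{definition}
The \emph{Stokes sign} is $S(\Lambda)=-\sgn\Im\omega_+(x)$, where $\arg x=\pi$.
\end{definition}

Thus $S=0$ if and only if $\omega_+$ is single-valued, that is, if and only if the centre manifold is analytic at the origin.

\subsection{The stable manifold of the saddle-focus}

Let $(x_e,y_e,z_e)$ be an equilibrium, and put $f=F'(x_e)$ and $c=\frac12F''(x_e)$. The last two equations in \eqref{sys} give
\begin{equation}\label{filter}
P(\partial_t)(y-y_e)=(\partial_t+\delta)(x-x_e),\qquad P(s)=(s-\beta)(s+\delta)-\alpha\delta.
\end{equation}
The eigenvalues are the roots of $\chi(s)=s+\delta+(\e s-f)P(s)$. If $x_e=O(\e)$, then one root is $-\gamma=-\delta+O(\e)$ and the other two are non-real. Summing the roots, we find
\begin{equation}\label{trace}
f=\e\big(\delta-\beta+(2\nu-1)\gamma\big).
\end{equation}
For bounded $\nu$ and small $\e$, this relation determines $x_e=O(\e)$ and $\mu=H(x_e)$ as continuous functions of $(\e,\nu,\Lambda)$. From now on, we use $\nu$ as a parameter in place of $\mu$.

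We parametrise the stable manifold by $x=x_e-\xi(u)$, where $u=e^{-\gamma t}$ and $\xi=u+\sum_{n\ge2}\xi_nu^n$. Let $W^s_-$ be the branch with $u>0$, which approaches the equilibrium from the attracting side of the fold. Substituting $y=F(x)-\e\dot x$ into \eqref{filter}, we obtain
\begin{equation}\label{rec}
\xi_n=m_n[\Psi(\xi)]_n\quad(n\ge2),\qquad \Psi(\xi)=c\xi^2-f_3\xi^3,\qquad m_n=-\frac{P(-n\gamma)}{\chi(-n\gamma)},
\end{equation}
where $[\,\cdot\,]_n$ denotes the coefficient of $u^n$. For large $n$,
\begin{equation}\label{mn}
\frac1{m_n}=\e\gamma n+f+\frac{n\gamma-\delta}{P(-n\gamma)}.
\end{equation}
The series converges near $u=0$ if $\e>0$. Each coefficient is continuous at $\e=0$, where $m_n=n\delta+\beta-\alpha/(n-1)$. We denote the formal series obtained for $\e=0$ by $\xi^0$.

\begin{lemma}\label{late}
There are $r_0,C>0$, locally uniform in $\Lambda$, and numbers $M_n\geq0$ such that
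\[
|\xi_n^0-SM_n|\le Cr_0^{-n}.
\]
If $S\ne0$, then $M_n^{1/n}\to\infty$, $S\xi_n^0>0$ for large $n$, and $\xi^0_n/\xi^0_{n-1}\sim2f_2\delta n$.
\end{lemma}

\begin{proof}
We use the Cauchy--Heine argument. By \eqref{aux}, the function
\[
u(x)=-x\exp\int_0^x\Big(\frac{G'}{H(1+\omega_+)}-\frac1s\Big)ds=-x+O(x^2)
\]
satisfies $\dot u=-\delta u$ on the centre manifold. It is invertible on a slightly smaller sector; write the inverse as $x=-\hat\xi(u)$. Then $\hat\xi$ is bounded and holomorphic on a disc $|u|\le r_0$ slit along the positive axis. It extends across both sides of the slit and takes conjugate values on them.

The lower side corresponds to $\arg x$ near $\pi$. On that ray, $\Im\omega_+$ solves a homogeneous linear equation with coefficient $(1+O(x))\Phi'/\delta$. If $S\neq0$, it follows that $\Im u(x)$ has sign $S$ and that $\log|\Im u(x)|\asymp-1/|x|$. Since $\hat\xi'=1+o(1)$, the function $w(u)=-\Im\hat\xi(u-i0)$ also has sign $S$, and $\log|w(u)|\asymp-1/u$. If $S=0$, then $w=0$. By Cauchy's formula on the slit disc, $\hat\xi$ has an asymptotic series away from the slit, with coefficients
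\[
SM_n+O(r_0^{-n}),\qquad M_n=\frac1\pi\int_0^{r_0}|w(s)|s^{-n-1}ds.
\]
This series solves \eqref{rec} with $\e=0$, so it equals $\xi^0$.

Let $S\ne0$. The sequence $M_n$ is log-convex, and integration over $[\frac1n,\frac2n]$ gives $M_n\ge(n/C)^n$. Hence $M_n/M_{n-1}\ge n/C$ and $\xi_n^0\sim SM_n$. By log-convexity,
\[
\sum_{j=2}^{n-2}M_jM_{n-j}\le2M_2M_{n-2}+nM_3M_{n-3}=O(M_{n-1}/n).
\]
In particular, the convolution over positive indices satisfies $(M*M)_n\le CM_{n-1}$. Applying this twice gives $(M*M*M)_n\le CM_{n-2}$. Therefore $[\Psi(\xi^0)]_n\sim2f_2\xi^0_{n-1}$, and the last claim follows from \eqref{rec}.
\end{proof}

\section{Singular perturbation}\label{sec3}

\subsection{Non-analytic centre manifolds}

We first show that, for $S\neq0$, the growth of the coefficients persists up to indices of order $\e^{-1/2}$. Put $h=\gamma\sqrt\e$ and
\[
\phi(s)=\frac s{1+s^2},\qquad \bar\phi(s)=\exp\Big(\frac1s\int_0^s\log\phi\Big)=\phi(s)\exp\Big(1-\frac{2\arctan s}s\Big).
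\]
The function $\bar\phi$ increases up to the root $s_*\in(2,\frac52)$ of $s=2\arctan s$, and decreases afterwards. Its maximum is $\phi(s_*)=1/U_*$, where $U_*=s_*+1/s_*>\frac52$.

\begin{lemma}\label{growth}
Consider a sequence of parameters along which $\e\to0$, $\nu$ is bounded, and $\Lambda$ tends to a point with Stokes sign $S\ne0$. Then there are $n_0$ and $C$ such that, eventually,
\[
n^{-C}\le\frac{S\xi_n}{\big(2c\gamma\bar\phi(nh)/h\big)^n}\le n^C\qquad\text{for } n_0\le n\le\frac5{2h}.
\]
\end{lemma}

\begin{proof}
Let $q_n=2c\gamma\phi(nh)/h$. By \eqref{mn}, $2cm_n=q_n(1+O(1/n))$. Comparing a sum with an integral, we have $q_1\cdots q_n=n^{O(1)}(2c\gamma\bar\phi(nh)/h)^n$ for $2\le n\le5/(2h)$. It therefore suffices to prove
\begin{equation}\label{ratio}
\xi_n=q_n(1+O(1/n))\,\xi_{n-1}.
\end{equation}

For $s\le\frac52$, the explicit formulae give $\bar\phi(s/2)\le0.65\,\phi(s/2)$ and $\min_{[s/2,s]}\phi\ge0.7\,\phi(s/2)$. Put $\underline q=\min_{n/2\le i\le n}q_i\ge n/C$. Using $\bar\phi(jh)/h\le j$ in two of the factors, we obtain
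\begin{equation}\label{prod}
q_1\cdots q_j\le j^C\big(\tfrac{13}{14}\,\underline q\big)^{j-2}\qquad(2\le j\le n/2).
\end{equation}
Fix $\eta>0$ with $\frac{13}{14}\frac{1+\eta}{1-\eta}<1$. By Lemma~\ref{late} and continuity, there is $n_0$ such that, for any fixed $n_1$, the bound
\begin{equation}\label{ind}
|\xi_i/(q_i\xi_{i-1})-1|\le\eta
\end{equation}
eventually holds for $n_0\le i\le n_1$. Suppose that it holds for $n_0\le i<n$, where $n>n_1\geq2n_0$. For $2\le j\le n/2$, we then have
\[
|\xi_j|\le C(1+\eta)^jq_1\cdots q_j,\qquad |\xi_{n-j}|\le|\xi_{n-1}|\big((1-\eta)\underline q\big)^{1-j}.
\]
By \eqref{prod}, $\sum_{j=2}^{n-2}|\xi_j\xi_{n-j}|\le C|\xi_{n-1}|/n$, with $C$ independent of $n_1$. As in Lemma~\ref{late}, applying the resulting convolution bound twice shows that the cubic term is $O(|\xi_{n-2}|)$; for this purpose, replace $|\xi_j|$ by $\max\{1,|\xi_j|\}$ when $j<n_0$. Hence \eqref{ratio} holds at $n$. If $n_1$ is large, this gives \eqref{ind} at $n$ and closes the induction.
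\end{proof}

\begin{theorem}\label{obstruction}
Let $\Lambda$ range over a compact set on which $S\ne0$, and let $\nu>0$ be bounded. For all sufficiently small $\e$, we have $x\to-\infty$ along $W^s_-$ in backward time. In particular, $W^s_-$ is not a homoclinic orbit of Equation~\eqref{sys}.
\end{theorem}

\begin{proof}
It suffices to consider a sequence as in Lemma~\ref{growth}.

\emph{Summation of the series.} Put $u=U\sqrt\e/(2c)$ and $a_n=\xi_nu^{n-1}$, so that
\[
Sa_n=u^{-1}n^{O(1)}\big(U\bar\phi(nh)\big)^n\qquad(n_0\le n\le5/(2h)).
\]
Choose $U>0$ such that $\sum_{2\le n\le5/(2h)}|a_n|=h^{1/2}$. Since $\bar\phi(nh)\le nh$, the indices in this range for which $U\bar\phi(nh)$ stays below a constant less than $1$ contribute $O(h)$ to $\sum n|a_n|$. For fixed $U>U_*$, on the other hand, the sum is exponentially large. Thus $U\to U_*$, and the sum is concentrated at $nh=s_*+o(1)$, where all terms have sign $S$.

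For $n>5/(2h)$, we have $2cm_nu=U\phi(nh)(1+o(1))\le\vartheta$ for some $\vartheta<1$, because $s_*<\frac52$. By \eqref{rec}, successive partial sums $T,T_+$ of $|a_n|$ over these indices satisfy
\[
T_+\le\vartheta\big(T+(h^{1/2}+T)^2+Ch(2+T)^3\big).
\]
By induction, they are $O(h)$. The same holds with the weight $nh$, since $nh\phi(nh)\le1$. Hence $\xi$ and $\xi'$ converge at $u$, and the corresponding point of $W^s_-$ has
\[
x\sim-u,\qquad F'(x)\sim-U_*\sqrt\e,\qquad \dot x=\gamma u\xi'(u)\sim S\gamma s_*uh^{-1/2}.
\]
By \eqref{filter}, the coefficients of $y$ satisfy $n\gamma y_n=\xi_n(1+O(1/n))$ for large $n$. From $y=F(x)-\e\dot x$, each fixed $y_n$ is bounded and $y_1=O(\e)$. Thus $\dot y\sim-Suh^{1/2}$, and \eqref{sys} gives $y=O(\e)$, $z\sim-u$ and $\dot z=O(h)$.

\emph{An invariant cone.} Put $(v_1,v_2,v_3)=(\dot x,\dot y/\sqrt\e,\dot z)$. In the backward time $\tau=-t/\sqrt\e$,
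\[
v_1'=-\frac{F'(x)}{\sqrt\e}v_1+v_2,\qquad v_2'=-v_1+v_3-\beta\sqrt\e\,v_2,\qquad v_3'=\delta\sqrt\e\,(\alpha\sqrt\e\,v_2+v_3).
\]
As long as $F'(x)\le-\frac52\sqrt\e$, the cone $|v_2|\le|v_1|$, $|v_3|\le\frac14|v_1|$ is invariant, and $|v_1|'\ge\frac32|v_1|$ in it. Our point lies in the cone, since $|v_2/v_1|\to1/s_*$ and $v_3/v_1\to0$. If $S=1$, then $v_1>0$. Hence $x$ and $F'(x)$ decrease with $\tau$, the cone condition persists, and $x\to-\infty$.

If $S=-1$, then $x$ increases with $\tau$, and $F'(x)$ reaches $-\frac52\sqrt\e$ within time $O(\log\frac1h)$. Put $X=cx/\sqrt\e$, $Z=cz/\sqrt\e$ and $Q=X'=-cv_1$. During this time $Z=-U_*/2+o(1)$, and $dQ/dX$ lies between two positive constants. At its end, therefore, $X=-\frac54+o(1)>Z$ and $Q\asymp1$. From then on, along a subsequence, the orbit converges on bounded time intervals to a solution of
\[
X'=Q,\qquad Q'=-2XQ-(X-Z),\qquad Z=-U_*/2.
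\]
This solution reaches $X=Z$. Otherwise, $Y=Q+X^2$ would decrease for ever, since $Y'=Z-X$. The equation $X'=Y-X^2$ would then bound $X$ above and $Y$ below, and the solution would converge to the equilibrium $(Z,0)$, which is a source. At the first time with $X=Z$, we have $Q<0$. At that moment, the true orbit has $v_1\asymp1$ positive, $v_2,v_3=o(1)$ and $F'(x)\sim-U_*\sqrt\e$. We are back in the first case.
\end{proof}

\begin{corollary}\label{rare}
In the Koper model, for each $k<0$, the values of $\delta>0$ with $S=0$ form a discrete subset of $(0,\frac32)$. For every other $\delta$, the branch $W^s_-$ is not a Shilnikov orbit when $\e_1$ is sufficiently small.
\end{corollary}

\begin{proof}
For $\e=0$, we have $m_n=n\delta-2-1/(n-1)$. If $\delta\ge\frac32$, then all $\xi_n^0$ are non-negative, $\xi_3^0>0$, and $\xi^0_n\ge2f_2m_n\xi^0_{n-1}$ for $n\geq4$. The series diverges, so $S\ne0$ by Lemma~\ref{late}. Discreteness follows because $\Im\omega_+$ is real-analytic in $\delta$.
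\end{proof}

\subsection{Analytic centre manifolds}

From here on, we consider the Koper parameters \eqref{kpar} with $\nu$ fixed. In particular, $\e=\e_1/K$. As $P(0)=\delta$ and $P(-\delta)=-\delta$, we have
\begin{equation}\label{pf}
\frac{s+\delta}{P(s)}=\sum_\pm\frac{c_\pm}{s+s_\pm}\qquad\text{with }c_\pm,s_\pm>0.
\end{equation}

\begin{remark}
By \eqref{pf}, equilibria with $f\le0$ are stable, while $\gamma\le\max s_\pm$ if $f>0$. Hence \eqref{trace} places every saddle-focus with $0<\nu<1$ within $O(\e)$ of a fold. The two folds are exchanged by the symmetry $(x,y,z,\lambda)\mapsto-(x,y,z,\lambda)$ of \eqref{koper}, so nothing is lost by assuming $x_e=O(\e)$.
\end{remark}

We now show that, near a sign change of $S$, the branch $W^s_-$ can be made to follow the analytic centre manifold for a distance independent of $\e$, and then to take any small prescribed displacement $\sigma$ along the fast fibre.

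\begin{proposition}\label{persist}
Let $\mathcal Z$ be a compact set of pairs $(\delta,K)$ on which $S=0$. There is $\eta>0$ with the following property. For each sufficiently small $r>0$, there is a neighbourhood $\mathcal U$ of $\mathcal Z$ and, for small $\e_1$, there are continuous real functions $\Delta$ and $x^s$ of $(\delta,K,\sigma)\in\mathcal U\times[-\eta r,\eta r]$ such that:
\begin{enumerate}
\item $x^s=-r-\sigma+O(r^2)$, with a constant independent of $r$.
\item As $\e_1\to0$, $\Delta$ converges uniformly on compact sets to a function $\Delta_0(\delta,K)$, which has sign $S$ wherever $S\ne0$.
\item If $\Delta=0$, then $W^s_-$ contains a point $(x^s,y^s,z^s)$, which depends continuously on $(\delta,K,\sigma)$.
\item If $\Delta=0$, $\e_1\to0$ and $(\delta,K)$ tends to a point of $\mathcal Z$, then $(y^s,z^s)$ tends to the $(y,z)$-coordinates of the point $x=-\xi^0(r)$ on the centre manifold.
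\end{enumerate}
\end{proposition}

\begin{proof}
We choose $\eta$, $r$, a large integer $N$, $\mathcal U$ and $\e_1$, in that order. Let $\xi_<=\sum_{n<N}\xi_nu^n$. By Lemma~\ref{late} and continuity, we may assume $|\xi_n|\le Cr_0^{-n}$ for $n<N$, with $C$ independent of $N$. On $|u|\le r$, we then have $\xi_<=u+O(u^2)$, and the polynomial part $R$ of $(r/u)^N\Psi(\xi_<)$ is $O(r^3)$.

Let $\mathcal Q$ be the closed square with vertices $\pm r,\pm ir$. We work with functions that are continuous on $\mathcal Q$, holomorphic inside and real on the real axis, in the supremum norm. We seek
\[
\tilde\xi=\xi_<+(u/r)^Nv,\qquad v(r)=\sigma,\qquad\|v\|\le2\eta r,
\]
satisfying \eqref{rec} for all $n>N$. Define
\[
Tv=\frac{v-v(0)}u,\qquad Jv(u)=\sum_\pm\frac{c_\pm}\gamma\int_0^1t^{N-1-s_\pm/\gamma}\,v(tu)\,dt.
\]
Then $\|T\|\le C/r$ by the maximum principle, and $\|J\|\le C/N$. By \eqref{mn} and \eqref{pf}, the equations for $n>N$ are equivalent to
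\begin{equation}\label{tail}
\e\gamma v'-2cv=\mathcal N(v):=TR+\Big(\frac{\Psi(\tilde\xi)-\Psi(\xi_<)}{u(\tilde\xi-\xi_<)}-2c\Big)v-(\e\gamma N+f)Tv-TJv.
\end{equation}
We have $\|\mathcal N(0)\|\le Cr^2$, and the Lipschitz constant of $\mathcal N$ on our ball is at most $C(\eta+r+\frac1{Nr}+\frac{\e N}r)$. Together with the boundary condition, \eqref{tail} reads
\[
v(u)=\sigma e^{2c(u-r)/(\e\gamma)}+\frac1{\e\gamma}\int_r^ue^{2c(u-s)/(\e\gamma)}\mathcal N(v)(s)\,ds.
\]
Since $\Re(r-u)\ge|r-u|/\sqrt2$ on $\mathcal Q$, the integral operator has norm at most $1/(\sqrt2c)$. The right-hand side is thus a uniform contraction of the ball, and its fixed point is continuous in the parameters. Set
\[
\Delta=\xi_N-r^{-N}v(0),\qquad x^s=x_e-\tilde\xi(r).
\]
If $\Delta=0$, then $\tilde\xi=\xi$, and we take the point of $W^s_-$ with $u=r$. This proves 1 and 3.

As $\e_1\to0$ and the other parameters converge, Montel's theorem gives limits of $v$ in the interior of $\mathcal Q$. Each limit solves $-2cv=\mathcal N(v)$ with $\e=0$. By the same Lipschitz bound, this equation has only one holomorphic solution with $\|v\|\le2\eta r$. This proves the convergence in 2. In the situation of 4, the limit of $\tilde\xi$ is $\xi^0$, so $y=F(x)-\e\dot x$ and $z=x-2y-\dot y$ converge for $0<u<r$. They also converge at $u=r$, since they solve linear equations driven by the bounded function $x$.

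It remains to find the sign of $\Delta_0$. Let $\e=0$, $S\ne0$ and $d=\xi^0-\tilde\xi$. Then $d_n=0$ for $n<N$, $d_N=\Delta_0$, and
\begin{equation}\label{dn}
d_n=m_n\Big(2cd_{n-1}+\sum_{j\ge2}Q_jd_{n-j}\Big)\quad(n>N),\qquad Q_j=\Big[\frac{\Psi(\xi^0)-\Psi(\tilde\xi)}{\xi^0-\tilde\xi}\Big]_j.
\end{equation}
For small $r$, both $|\tilde\xi_n|$ and $|\xi_n^0-SM_n|$ are at most $(2/r)^n$. Let $n_2$ be the first positive index with $M_n>2(2/r)^n$. Then $d_{n_2}$ has sign $S$; in particular, $n_2\ge N$ and $\Delta_0\neq0$. Moreover, $|Q_j|\le C(4/r)^j$ for $j<n_2$. If $N\ge Cr^{-2}$, induction in \eqref{dn} gives $d_n/d_{n-1}\ge cm_N>0$ for $N<n\le n_2$. Hence $\Delta_0$ has sign $S$.
\end{proof}

\section{The three-timescale Koper model}\label{sec4}

We now let $\delta$ be small and restrict $K$ to $\mathcal K=[\frac{14}5,\frac{96}{25}]$. All estimates are uniform in $K$. The folds of $\mathcal M_2$ lie at $x=p$ and $x=2-p$, where $K=6p(2-p)$ and $0.269<p\le\frac25$. Explicitly,
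\[
G'=\frac6K(x-p)(x-2+p),\qquad H=\frac xK(x^2-3x+K),\qquad G(2-p)=G(2p-1)<G(2)\le-\frac1{12}.
\]

\subsection{Singular geometry in the complex plane}

We normalise $\Phi(p)=0$ and continue $\Phi$ through the upper half-plane. We have
\[
\Phi'=-\Big(1-\frac px\Big)^2V(x),\qquad V(x)=\frac{12(2-p-x)^2}{(2-x)(x^2-3x+K)}.
\]
The residue of $\Phi'$ at $0$ is
\[
b=\frac{42-K}{12}.
\]
On the negative axis, therefore, $\Im\Phi=\pi b$, while $\Re\Phi$ decreases strictly to $-\infty$ as $x$ increases to $0$.

\begin{lemma}\label{relief}
There is a unique $x_*<0$ with $\Re\Phi(x_*)=0$. It satisfies
\begin{equation}\label{ends}
G(x_*)>G(2)\ \text{ for }K=\tfrac{14}5,\qquad G(x_*)<G(2-p)\ \text{ for }K=\tfrac{96}{25}.
\end{equation}
For some $\kappa\in(0,1)$, a branch of $\Phi^{-1}$ is defined on
\[
\mathcal T=\{\Im w\le0\}\cup\{0\le\Im w\le\pi b,\ \Re w\le\kappa\Im w\}.
\]
It maps $0$ to $p$, $\infty$ to $0$, and the top edge of $\mathcal T$ into the negative axis. On $\mathcal T$, the functions $\Phi A'/G'$ and $\Phi F'/G'$ are bounded, and they tend to $\frac13$ and $0$, respectively, as $\Phi\to0$.
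\end{lemma}

\begin{proof}
Put $a=2(1-p)/p\ge3$ and $x=(2-p)t/(t+a)$. Then $x=p$ corresponds to $t=1$, and
\[
d\Phi=-C\frac{(t-1)^2}{t^2D(t)}\,dt,\qquad D(t)=(t+a)(pt+2a)\big((5p-1)t^2+(12p-3)at+6pa^2\big).
\]
On $|t|\le1$, each factor of $D$ differs from its constant term by at most a third of that term. On $t=e^{i\theta}$, $0<\theta<\pi$, each factor has positive imaginary part; for the last factor, this follows from $17p^2-16p+3<0$. Hence $\Im D>0$ there, and
\[
\frac{d}{d\theta}\Re\Phi=4C\sin^2(\theta/2)\,\frac{\Im D}{|D|^2}>0.
\]
Thus $\Re\Phi>0$ on the upper unit semicircle, except at $t=1$. It follows that $x_*$ exists and that $x_*>-p(2-p)/(2-3p)$. For $K=\frac{14}5$, this gives $x_*>-\frac25$, and $G(-\frac25)>-\frac45>G(2)$.

For $K=\frac{96}{25}$, we have $p=\frac25$ and
\[
\frac{V(x)}4-1-\frac x{32}=\frac{x^2(x^2+27x-54.16)}{32(2-x)(x^2-3x+K)}\le0\qquad\text{on }[-\tfrac15,\tfrac25].
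\]
Taking finite parts at $0$, we obtain
\[
\Re\Phi(-\tfrac15)\le4\ \mathrm{f.p.}\!\int_{-1/5}^{2/5}\Big(1-\frac px\Big)^2\Big(1+\frac x{32}\Big)dx=-4(0.6+0.8\log2)-\frac{0.42-0.16\log2}8<0.
\]
Thus $x_*<-\frac15=2p-1$, which completes the proof of \eqref{ends}.

Near $p$, the function $\Phi$ is asymptotic to a negative multiple of $(x-p)^3$. The sector $\Re\Phi<0$ around $\arg(x-p)=\frac{2\pi}3$ is bounded by two arcs of $\{\Re\Phi=0\}$. Both lie in the half-disc $|t|<1$, $\Im t>0$, which contains no critical point of $\Phi$. By the maximum principle, they can neither meet nor return to $p$. They must therefore end at $x_*$ or at the pole $0$, and only one level arc in the half-disc ends at each of these points. So one of them, $\Gamma$, joins $p$ to $x_*$.

Now $\Phi$ maps $(0,p]$, $\Gamma$ and $[x_*,0)$ monotonically onto $[0,\infty)$, $[0,i\pi b]$ and $i\pi b+(-\infty,0]$, and $\Phi\sim K/(6x)$ at $0$. By the argument principle, it maps the enclosed region conformally onto the interior of $\mathcal T$ with $\kappa=0$. The inverse extends across $(0,i\pi b]$, and it is holomorphic in $w^{1/3}$ near $0$. By compactness, it extends to $\mathcal T$ for some $\kappa>0$. Finally, $A'/G'$ and $F'/G'$ are $O(x)$ at $0$. At $p$, we use $A'/G'=-A'/(A\Phi')$ and the fact that $A$ has a simple pole.
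\end{proof}

\subsection{Quantisation of $\delta$}

For $\ell$ in a compact subset of $(-\infty,0)$, let $\omega^\ell$ be the real solution of \eqref{om} on $[\ell,0)$ with $\omega^\ell(\ell)=1$. It describes the reduced orbit that joins $\mathcal M_2$ from the left near $x=\ell$. The last term in \eqref{om} is $O(\delta)$ on $[\ell,0)$, and $\Re\zeta$ decreases with $x$. Hence, for small $\delta$,
\begin{equation}\label{label}
|\omega^\ell|\le e^{-|\zeta-\zeta(\ell)|/2}+C\delta.
\end{equation}
Moreover, $\omega^\ell<1$ for $x>\ell$, so that $\omega^\ell(x)$ increases strictly with $\ell$.

\begin{proposition}\label{quant}
For small $\delta$ and $K\in\mathcal K$, there is a continuous function
\[
\Theta(\delta,K)=\pi b/\delta+O(\log\tfrac1\delta)\qquad\text{with}\qquad S=-\sgn\sin\Theta.
\]
If $\Theta\in2\pi\mathbb Z$, then the analytic centre manifold coincides for $x<0$ with $\omega^\ell$, where $\ell=x_*+o(1)$ as $\delta\to0$.
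\end{proposition}

\begin{proof}
\emph{Two solutions.} By Lemma~\ref{relief}, Equation~\eqref{om} has the form $\omega_\zeta=\omega+g(\zeta,\omega)$ on $\mathcal T/\delta$, where $g=O(|\omega|^2+|\zeta|^{-1})$ and $g_\omega=O(|\omega|+|\zeta|^{-1})$. Consider a domain in $|\zeta|\ge R/2$ whose points are joined within it to a base point by segments, or to infinity by parallel rays, along which $\Re\zeta$ increases at a rate of at least $\kappa/2$ per unit length. If $R$ is large, then
\[
\omega\mapsto\int_{\rm base}^\zeta e^{\zeta-s}g(s,\omega(s))\,ds
\]
is a contraction on a ball $\sup|\zeta\omega|\le C$. We fix such an $R$, independently of $\delta$. Two solutions of size $O(1/|\zeta|)$ on one of these rays coincide, since their difference would otherwise grow exponentially.

We apply the construction to
\[
\Omega_+=\{\Re\zeta+\Im\zeta\le-R,\ \Im\zeta\le\pi b/\delta\},\qquad
\Omega_0=\{0\le\Im\zeta\le\pi b/\delta,\ \Re\zeta\le\kappa\Im\zeta-R\}.
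\]
On $\Omega_+$, we use rays in the direction $1-i$. Along them, $x\to0$ with $\arg x\to\frac\pi4$, so the solution is the continuation of $\omega_+$ through the upper half-plane. On $\Omega_0$, we take the top corner as base point and call the solution $\omega_0$. It is real on the top edge, which corresponds to an interval $[x_1,0)$ with $x_*-x_1$ bounded below by a positive constant.

\emph{The solutions are distinct.} As $\delta\to0$, compactness and uniqueness on rays show that $\omega_+$ and $\omega_0$ converge to solutions $\omega_1$ and $\omega_2$ of size $O(1/|\zeta|)$ of
\begin{equation}\label{inner}
\omega_\zeta=\frac\omega{1+\omega}+\frac{1+\omega}{3\zeta},
\end{equation}
defined on the limiting domains. We claim that $\omega_1(-R)\ne\omega_2(-R)$. Using horizontal rays, we construct a third such solution $\omega_3$ outside the half-strip $\{\Re\zeta<R,\ |\Im\zeta|<R\}$. By uniqueness on rays, it agrees with $\omega_1$ below the strip and with $\omega_2$ above it. If the claim failed, $\omega_1$ and $\omega_3$ would therefore combine to a solution that is holomorphic and zero at $\infty$. With $t=-1/\zeta$, however, \eqref{inner} becomes
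\[
\omega=\tfrac13t(1+\omega)^2+t^2(1+\omega)\omega_t.
\]
Its formal solution $\sum_{n\ge1}c_nt^n$ has $c_{n+1}\ge nc_n>0$, and so diverges. This proves the claim.

\emph{The difference.} Define $x_0<0$ by $\Re\Phi(x_0)=-\pi b-1$. The difference $d=\omega_+-\omega_0$ satisfies $d_\zeta=(1+O(1/|\zeta|))d$, and $d(-R)$ has a non-zero limit independent of $K$. Integrating along the segment from $-R$ to $\zeta(x_0)$, which lies in both domains, we find a continuous logarithm
\begin{equation}\label{logd}
\log d(x_0)=\Phi(x_0)/\delta+O(\log\tfrac1\delta).
\end{equation}
Let $\Theta$ be its imaginary part. As $\omega_0(x_0)$ is real, $S=-\sgn\sin\Theta$.

If $\Theta\in2\pi\mathbb Z$, then $d(x_0)>0$. For $\ell$ near $x_*$, the bound \eqref{label} and the same integration along the real axis give
\[
\log(\omega^\ell-\omega_0)(x_0)=\Re\big(\Phi(x_0)-\Phi(\ell)\big)/\delta+O(1).
\]
Comparing with \eqref{logd}, we obtain from the intermediate value theorem an $\ell=x_*+O(\delta\log\frac1\delta)$ with $\omega^\ell(x_0)=\omega_+(x_0)$.
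\end{proof}

\subsection{The global return}

Next, we follow the two-dimensional unstable manifold $W^u$ of the saddle-focus. The following result, proved in Appendix~\ref{app}, selects orbits in $W^u$ that jump after their SAOs.

\begin{lemma}\label{escape}
Let $\nu\in(\frac14,1)$. There is $\delta_0>0$ such that the following holds for each compact $\mathcal R\subset(0,\delta_0]\times\mathcal K$ and all sufficiently small $\e_1$. There is a continuous function $g_1(\theta,\delta,K)$ on $[0,1]\times\mathcal R$, negative for $\theta=0$ and positive for $\theta=1$, and a continuous map that assigns to each zero of $g_1$ a point $(1,y,z)\in W^u$. These points satisfy $(y,z)\to0$ uniformly as $\e_1\to0$.
\end{lemma}

After the jump, these orbits pass a folded node on the fold $x=2$, where they may follow canards. The next lemma holds regardless of whether they do.

\begin{lemma}\label{return}
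Let $0<\eta_1<\frac1{20}$, and let $\delta_0$ be sufficiently small. Let $(\delta,K,z_0)$ range over a compact subset of $(0,\delta_0]\times\mathcal K\times(-\frac1{100},0)$. If $\e_1$, $y$ and $z$ are small, then the forward orbit of $(1,y,z)$ meets the half-plane $\{z=z_0,\ y\le|z_0|/2\}$. The first intersection is transverse and interior. As $\e_1,y,z\to0$, its limit points lie on reduced orbits $\omega^\ell$ with
\begin{equation}\label{window}
G(2-p)-\eta_1\le G(\ell)\le G(2)+\eta_1.
\end{equation}
\end{lemma}

\begin{proof}
The box $|x|\le10$, $|y|\le20$, $|z|\le21$ is forward invariant. In the first and third steps below, the orbit stays away from the folds, so standard singular perturbation theory applies \cite{fenichel}.

\emph{The upper sheet.} The orbit jumps to $x=3$ and follows the reduced flow. For small $\delta$, it moves with $y$ increasing to the branch $x>2$ of $\mathcal M_2$, and then along that branch until $z=G(2)+\eta_1/4$. At that point, $y>F(1)$. On this reduced orbit $y+z\ge0$: initially because $(y+z)\dot{}=\dot y-\delta(y+z)$, and later because $y+z$ is close to $H(x)>0$. Hence the half-plane is not met.

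\emph{The upper fold.} We continue until $x=\frac12$ or $y=F(1)$ for the first time. The full system satisfies the exact identities
\[
(z-\delta y+\delta\e x)\dot{}=\delta(\mu-H(x)),\qquad (y-2\e x)\dot{}=G(x)-z.
\]
For $x\ge\frac12$, the function $H$ has a positive lower bound. By the first identity, this step ends in finite time, and $z\le G(2)+\eta_1/2$ throughout.

For $x\ge\frac12$, we also have $G(x)\ge G(2-p)$. If $z$ reached $G(2-p)-\eta_1/2$, it would have spent a time of at least $\eta_1/(C\delta)$ below $G(2-p)-\eta_1/4$ just before. By the second identity, $y-2\e x$ would have grown by $\eta_1^2/(C\delta)$, which is impossible for small $\delta$.

If the step ends with $y=F(1)$, then $\dot y\le0$, so that $x\le2F(1)+z\le2-4/K+\eta_1/2<0.99$. In either case, the end point has $\frac12\le x\le0.99$ and $y\ge F(1)$.

\emph{The lower sheet.} From such points, the fast flow leads to the critical manifold at $x\le1-\sqrt3<2p-1$. There, $z-G(x)$ is bounded below by a positive constant, so $\omega\asymp1/\delta$. By \eqref{aux}, $x$ increases, and $z$ changes by $O(\delta^{1/2})$ while $\omega\ge\delta^{-1/2}$. By \eqref{om}, $\omega$ then falls to $1$ within an $x$-distance $O(\delta^{1/2})$. This happens at a point $x=\ell$ with $G(\ell)=z+O(\delta)$, which gives \eqref{window}. Along the whole of this reduced orbit, $z$ increases to $0$, by \eqref{aux} and \eqref{label}. It crosses $z=z_0$ transversely, with $|x|\le2|z_0|$ and $y=F(x)<|z_0|/2$.
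\end{proof}

\subsection{Shilnikov orbits and chaotic MMOs}

For large integers $j$, let $\mathcal Z_j=\{(\delta,K):\Theta(\delta,K)=2\pi j\}$. These sets are compact and pairwise disjoint, and $S=0$ on them.

\begin{theorem}\label{existence}
Let $\nu\in(\frac14,1)$. For every sufficiently large $j$, there is $\bar\e_j>0$ such that, for every $\e_1\in(0,\bar\e_j)$, the Koper model \eqref{koper} has a Shilnikov orbit with saddle index $\nu$ at some parameter values with
\[
-\frac{96}{25}<k<-\frac{14}5,\qquad\delta=\frac{42+k}{24j+O(\log j)},\qquad\lambda=-k-2+O(\e_1).
\]
The orbit is the branch $W^s_-$, and it visits both attracting sheets of the critical manifold. As $\e_1\to0$, the distance from $(\delta,-k)$ to $\mathcal Z_j$ tends to $0$.
\end{theorem}

\begin{proof}
Fix $\eta_1<\frac1{20}$ smaller than half of each gap in \eqref{ends}. Let
\[
\mathcal R=\{(\delta,K):K\in\mathcal K,\ |b/\delta-2j|\le C_1\log j\},
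\]
which is a rectangle in the coordinates $(b/\delta,K)$. By Proposition~\ref{quant}, we can fix $C_1$ such that, for large $j$, $\mathcal R$ contains $\mathcal Z_j$ and $2\pi j-\Theta$ has opposite signs on the sides $b/\delta=2j\pm C_1\log j$. Fix such a $j$, and apply Proposition~\ref{persist} to $\mathcal Z_j$, with $r$ small and $\mathcal U\subset\{|\Theta-2\pi j|<\pi\}$. On $\mathcal U$, we have $S=\sgn(2\pi j-\Theta)$.

We solve four equations on the box of points $(\theta,\delta,K,\sigma)\in[0,1]\times\mathcal R\times[-\eta r,\eta r]$. The first is $g_1=0$, with $g_1$ from Lemma~\ref{escape}. For the second, take a continuous cut-off $0\le\psi\le1$ with compact support in $\mathcal U$, equal to $1$ near $\mathcal Z_j$, and set
\[
g_2=\psi\Delta+(1-\psi)(2\pi j-\Theta).
\]
Outside any given neighbourhood of $\mathcal Z_j$, the function $g_2$ has the sign of $2\pi j-\Theta$ once $\e_1$ is small. Thus $g_2$ has opposite signs on the two faces $b/\delta=2j\pm C_1\log j$. Its zeros are zeros of $\Delta$, and they approach $\mathcal Z_j$ as $\e_1\to0$.

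On the closed set $\mathcal E=\{g_1=g_2=0\}$, Proposition~\ref{persist} gives a point $(x^s,y^s,z^s)\in W^s_-$, with $z^s=-r+O(r^2)$. Lemmas~\ref{escape} and~\ref{return}, with $z_0=z^s$, give a point $(x^u,y^u,z^s)\in W^u$. Both points are continuous on $\mathcal E$. Put
\[
g_3=x^u-x^s,\qquad g_4=y^u-y^s.
\]
The orbits $\omega^\ell$ satisfy $z=x+O(x^2)$. Hence $g_3=\sigma+O(r^2)$, which has opposite signs on the faces $\sigma=\pm\eta r$.

Consider now a sequence in $\mathcal E$ with $\e_1\to0$, and pass to a convergent subsequence. The limit of $(y^s,z^s)$ belongs to the centre manifold, which is an orbit $\omega^{\ell_s}$ with $\ell_s$ close to $x_*$, by Proposition~\ref{quant}. The limit of $(y^u,z^s)$ belongs to an orbit $\omega^{\ell_u}$ satisfying \eqref{window}. A larger $\ell$ gives a larger $z$ at fixed $x<0$, hence a smaller $x$ and a larger $y=F(x)$ at fixed $z$. The limit of $g_4$ therefore has the sign of $\ell_u-\ell_s$. As $G$ is increasing for $x<0$, it follows from \eqref{ends} and \eqref{window} that, for small $\e_1$,
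\[
g_4<0\ \text{ on }\mathcal E\cap\{K=\tfrac{14}5\},\qquad g_4>0\ \text{ on }\mathcal E\cap\{K=\tfrac{96}{25}\}.
\]

By Tietze's theorem, we extend $g_3$ and $g_4$ first to their respective pairs of faces, preserving the signs, and then to the whole box. Each $g_i$ now has opposite signs on its own pair of opposite faces. By the Poincar\'e--Miranda theorem, the four functions have a common zero. It lies in $\mathcal E$, so the two points coincide and $W^s_-\subset W^u$. The formulae for $\delta$ and $\lambda$ follow from the definition of $\mathcal R$ and from $\mu=O(\e)$.
\end{proof}

\begin{corollary}\label{chaos}
There is an open set of parameters $(\e_1,\delta,k,\lambda)$, containing points with $\e_1$ and $\delta$ arbitrarily small, for which Equation~\eqref{koper} has a horseshoe of MMOs, and hence positive topological entropy.
\end{corollary}

\begin{proof}
By Shilnikov's theorem \cite{shilnikov}, applied with time reversed, every neighbourhood of a Shilnikov loop in $\mathbb R^3$ contains a suspended hyperbolic horseshoe. Its orbits alternate between oscillations near the saddle-focus and excursions along the loop. Hyperbolic sets persist under small changes of the parameters.
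\end{proof}

\section{Conclusions}\label{sec5}

Two conditions combine to produce the Shilnikov orbits of Theorem~\ref{existence}. The first is geometric: the global return must meet the centre manifold of the folded saddle-node. It restricts $k$, and we have verified it in the regime $-4<k<0$ of connected folded singularities, where double-epoch MMOs were found in \cite{kpk}. The second condition is analytic: that centre manifold must be given by a convergent series. It cannot be read off from the topology of the singular phase portrait, and it restricts $\delta$ to a discrete set. This suggests why the orbits have been elusive. For generic fixed $k$ and $\delta$ and for small $\e_1$, no choice of $\lambda$ makes $W^s_-$ a Shilnikov orbit.

Some questions remain open. Theorem~\ref{obstruction} does not concern the other branch of the stable manifold, which starts along the repelling sheet. Theorem~\ref{existence} requires $\delta$ to be small and gives no explicit value of $\bar\e_j$, so it does not validate the particular orbit computed in \cite{gl}. Finally, our matching argument is topological, and it yields neither uniqueness of the parameter values nor transversality of the homoclinic bifurcation.

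\appendix
\section{SAOs on the unstable manifold}\label{app}

We prove Lemma~\ref{escape}. In this appendix, $h=\sqrt\e$ and $L=\log\frac1h$. Put
\[
x=x_e+hX/c,\qquad y=y_e+h^2Y/c,\qquad z=z_e+h^2Z/c,\qquad t=h\tau.
\]
By \eqref{trace}, the system becomes
\begin{align*}
X'&=X^2-Y+h\big(2(1+\nu\delta)X-\tfrac K9X^3\big)+O\big(h^3(|X|+|X|^3)\big),\\
Y'&=X-h(2Y+Z),\qquad Z'=-h\delta(Y+Z).
\end{align*}
For $h=0$, both $Z$ and $E=e^{-2Y}(1+2Y-2X^2)$ are conserved \cite{krsz}. Let $s=1-E$. The levels $0<s<1$ are closed convex curves, and $s=1$ is a parabola. Direct differentiation shows that $\tilde E=E+4he^{-2Y}X(2Y+Z-\frac43X^2)$ satisfies
\begin{equation}\label{energy}
\tilde E'=-4he^{-2Y}X^2\Big(\frac{12-K}9X^2+2(Z+\nu\delta)\Big)+h^2e^{-2Y}R_0,
\end{equation}
where $R_0$ is a polynomial in $(X,Y,Z)$ with bounded coefficients and no terms of degree less than two. Integrating over unperturbed levels, define
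\[
I_m(s)=\oint X^me^{-2Y}d\tau,\qquad\vartheta=\frac{(12-K)I_4}{9I_2},\qquad M(s,Z)=4I_2\big(\vartheta+2Z+2\nu\delta\big).
\]
The functions $I_2$ and $\vartheta$ are positive and continuous on $(0,1]$. As $s\to0$, the period $T$ tends to $2\pi$, and
\[
I_2\sim\oint Y\,d\tau\sim\frac{\pi s}2,\qquad\vartheta\sim\frac{12-K}{24}s\ge0.34\,s.
\]
For all small $s_0$, we therefore have $\vartheta>s/3$ on $(0,s_0]$ and $\min_{[s_0,1]}\vartheta>s_0/3$. We study the return map $\Pi$ on the transverse section $\Sigma=\{X=0,\ Y>0\}$. On $\Sigma$, we have $\tilde E=E$, and $s$ increases with the height $Y$.

\subsection{Small oscillations}

For $Y\le2$ and $|Z|\le\sqrt s$, Gronwall's inequality and \eqref{energy} give the increments under $\Pi$ as
\begin{equation}\label{small}
s_+-s=hM(s,Z)+O(h^2s),\qquad Z_+-Z=-h\delta\Big(TZ+\oint Y\,d\tau\Big)+O(h^2\sqrt s).
\end{equation}
We claim that, as long as $s\le s_0$, the map $\Pi$ preserves the inequalities
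\begin{equation}\label{wedge}
-s/6-\sqrt{hs}\le Z\le\sqrt{hs}.
\end{equation}
Below, $o(1)$ denotes terms that are small if $s_0$ is small, independently of $\delta$, and $h$ is then small. Under \eqref{wedge}, we have $s_+-s\ge4\pi h\delta s(\nu-o(1))>0$. The upper inequality is preserved because $\oint Y\,d\tau>0$ and $h^2\ll\delta h^{3/2}$. For $W=Z+s/6+\sqrt{hs}$, we obtain
\[
W_+\ge(1-h\delta T)W+2\pi h\delta s\Big(\frac16-\frac14+\frac\nu3-o(1)\Big)+\big(\delta Th^{3/2}-Ch^2\big)\sqrt s.
\]
This is positive because $\nu>\frac14$. We fix $s_0$ accordingly.

The unstable eigenspace satisfies $Z=O(h)(|X|+|Y|)$. Hence $W^u\cap\Sigma$ contains a short arc that starts at the origin, satisfies \eqref{wedge}, and depends continuously on $(\delta,K)$. We parametrise it by $\theta\in[0,1]$, with the origin at $\theta=0$. The iterates of every other point of the arc reach $s\ge s_0$, and do so with $|Z|\le s_0/6+O(\sqrt h)$.

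\subsection{Large oscillations}

Consider an orbit that starts in $\mathcal B=\{1\le Y\le L+1,\ |Z|\le1\}\subset\Sigma$, with height $Y_0$ and $E=E_0$. While $X\le0$, $\tau\le L^2$ and $|X|,|Y|\le2L$, we have $Y'\le ChL$ and $E'=O(hL^Ce^{-2Y})$. Hence
\[
1+2Y-2X^2-E_0e^{2Y}=e^{2Y}(E-E_0)=O(hL^C).
\]
The left-hand side is concave. On its zero set, the length of its gradient is four times the unperturbed speed, which is bounded below. The orbit therefore stays $O(hL^C)$-close to the level $E=E_0$, which has length $O(Y_0)$, and it reaches $\{X=0,\ Y<0\}$ in time $O(Y_0)$. By \eqref{energy}, this half-turn increases $s$ by $\frac h2M+O(h^2L^C)$, and it changes $Z$ by $O(h\delta Y_0^2)$.

The same argument applies to the backward half-turn from $\mathcal B$ through $X>0$. For $2\le Y\le L+1$, we define $\Pi$ as the forward half-turn followed by the inverse of the backward one, wherever this composition is defined. Then
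\begin{equation}\label{large}
s_+-s=\tfrac h2\big(M(s,Z)+M(s_+,Z_+)\big)+O(h^2L^C),\qquad|Z_+-Z|\le Ch\delta(Y^2+Y_+^2).
\end{equation}

By the choice of $s_0$, there is $c_0>0$, independent of $\delta$, such that $M\ge2c_0$ for $s\ge s_0$ and $|Z|\le s_0/6+c_0$. In this range, each turn decreases $E$ by at least $c_0h$. Since $Y\le\log(2/E)$ on $\Sigma$, the total change in $Z$ over all such turns is at most
\[
C\delta\int_0^1\big(1+\log^2(2/E)\big)dE+O(hL^2).
\]
For $\delta\le\delta_0$ and small $h$, the iterates thus remain in the range $|Z|\le s_0/6+c_0$ for as long as they are defined.

Let $Y_n(\theta,\delta,K)$ be the height of the $n$-th iterate of the point $\theta$ of our arc if that iterate is defined, and $L+1$ otherwise. We claim that $Y_n$ is continuous. The backward half-turn is a continuous injection of the compact rectangle $\mathcal B$. By \eqref{large}, the images of iterates with $Y\geq2$ avoid the sides $Y=1$ and $|Z|=1$. By invariance of domain, an iterate can therefore cease to exist only where its height equals $L+1$. Moreover, no iterate of height at least $L$ has a successor, since $E=O(h^2L)<c_0h$ there. The claim follows by induction.

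Clearly, $Y_n=0$ at $\theta=0$. As $s$ grows at a definite rate, $Y_n=L+1$ at $\theta=1$ for some $n$, uniformly on $\mathcal R$. We set $g_1=Y_n-L$.

\subsection{The jump}

At a zero of $g_1$, the orbit passes through $\Sigma$ with $E=O(h^2L)$. After the next half-turn, it has $-Ch\le\tilde E\le-c_0h/2$. It then follows the parabola up to $X=X_1$, where $X_1$ is a large constant. The first term in \eqref{energy} has negative integral over this piece, because $M(1,Z)>0$, and it is negative pointwise for $X\ge X_1$. Hence $\tilde E\le-c_0h/4$ while $X_1\le X\le L$, $|Y|\le L$ and $\tau\le L^2$. By the definition of $\tilde E$,
\[
X'=X^2-Y+o(1)\ge\tfrac13+\tfrac18c_0he^{2Y}.
\]
It follows that $X$ reaches $L$ in time $O(L)$. During this time, $Y\ge-1$ and $he^{2Y}\le CL^2$, so that $|Y|<L$.

In the original variables, we now have $x\asymp\sqrt\e L$, $y=O(\e L)$ and $z=O(\e)$. While $x\le1$ and $y\le F(x)/2$, we have $0<dt/dx\le C\e/x^2$. Integrating the slow equations gives $y,z=O(\e L)$, whereas $F(x)\ge\e L^2/C$. The condition $y\le F(x)/2$ therefore persists, and the orbit crosses $x=1$ transversely with $y,z=O(\e L)$. The crossing point is continuous on $\{g_1=0\}$. This completes the proof of Lemma~\ref{escape}.\qed

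\end{document}
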